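\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{xspace}

\def\M{\mathcal{M}}
\def\dR{\mathbb{R}}
\def\dZ{\mathbb{Z}}
\def\eps{\varepsilon}
\def\frechet{Fr\'echet\xspace}
\def\one{\mathbf{1}}
\def\crev{c_{\mathrm{rev}}}
\def\cord{c_{\mathrm{ord}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The complexity of \frechet matching among many curves:\\
a sharp threshold at ratio two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The \frechet distance among $k$ curves with $n$ edges each is the
  cost of a bottleneck path in a $k$-dimensional space. A
  $2$-approximation in near-quadratic time has been known since 2004.
  We show that this ratio cannot be improved. Every ratio below $2$ is
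  NP-hard for monotone matchings, already on the line, and PSPACE-hard
  for unrestricted (weak) matchings, already in the plane. The weak
  problem is thus PSPACE-complete; on the line we solve it in
  polynomial time. For each fixed $k\geq 3$ and each ratio strictly
  between $1$ and $2$, the optimal running time is $n^{k\pm o(1)}$,
  unless formula satisfiability can be decided exponentially faster
  than by exhaustive search. If only some pairs of curves are
  constrained, the exponent is the size of the largest biconnected
  component of the constraint graph. Finally, we prove without any
  hypothesis that the exponent per curve converges to the best
  exponent for simulating memory-bounded computation.
\end{abstract}

\section{Introduction}
We consider the simultaneous traversal of $k$ curves. As an example,
think of $k$ robots that have to follow prescribed routes while
staying in radio contact with one another. They may adjust their
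speeds freely, and we ask for the smallest radio range that allows all
of them to finish. This range is the \emph{\frechet distance} among
the curves. In the \emph{strong} version the robots never move
backwards, and in the \emph{weak} version they may.

Solovey and Halperin~\cite{SH16} treat this task as the first example
of \emph{bottleneck pathfinding} over a cost map on $[0,1]^k$. Their
sampling-based framework converges to the optimum, but its experiments
run out of memory with four or five curves. The combinatorial
algorithms meet a similar obstacle, as they take about $n^k$ time for
curves with $n$ edges~\cite{DR04,HR14}. On the other hand, Dumitrescu
and Rote~\cite{DR04} obtain a $2$-approximation by matching one curve
separately with each of the others. It is natural to ask whether
anything lies between these extremes. Can a better choice of samples,
or any other method, achieve ratio $1.99$ without the exponential
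dependence on~$k$?

\subparagraph*{Contribution.} We show that the answer is negative, and
determine the complexity of the problem in the following senses.
\begin{enumerate}
\item When $k$ is part of the input, distinguishing cost at most $1$
  from cost at least $2$ is NP-hard for the strong version on the line
  and PSPACE-hard for the weak version in the plane
  (Theorem~\ref{thm:hard}). The remaining case, the weak version on
  the line, is solvable in polynomial time (Theorem~\ref{thm:line}).
\item For ratios in $(1,2)$, the optimal exponent of $n$, divided by
  $k$, converges to the optimal exponent of a generic planning problem
  on $m$ bits (Theorem~\ref{thm:limit}). Hence time $n^{\Omega(k)}$ is
  necessary \emph{if and only if} planning needs time
  $2^{\Omega(m)}$.
\item Suppose that distances are constrained only along the edges of a
  fixed graph, whose largest biconnected component has $b\geq 3$
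  vertices. Every ratio above $1$ is achievable in time $O(n^b)$
  (Theorem~\ref{thm:upper}). No ratio below $2$ is achievable in time
  $O(n^{b-\eps})$, unless formula satisfiability admits an exponential
  speedup (Theorem~\ref{thm:fixed}). So a ring of $k$ robots needs
  the same exponent as a fully connected team.
\end{enumerate}
The threshold $2$ also holds for the mean-curve problem. All the lower
bounds come from one construction, in which the curves are forced to
advance in lockstep and their relative offsets serve as the registers
of a program.

\subparagraph*{Organization.} Section~\ref{sec:related} discusses
earlier work and Section~\ref{sec:problem} defines the problem. The
algorithms appear in Section~\ref{sec:alg}.
Section~\ref{sec:found} shows how curves simulate programs, and
Section~\ref{sec:hard} derives the lower bounds.

\section{Related work}\label{sec:related}

\subsection{\frechet distance}
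Alt and Godau~\cite{AG95} compute the strong and the weak distance of
two curves in $O(n^2\log n)$ time. Bringmann~\cite{Bri14} gave a
conditional quadratic lower bound. Buchin, Ophelders and
Speckmann~\cite{BOS19} extended it, by a reduction from Orthogonal
Vectors, to all ratios below $3$, on the line in the strong case and
in the plane in the weak case. Cheng, Huang and Zhang~\cite{CHZ25}
achieve a larger constant ratio in strongly subquadratic time.

Dumitrescu and Rote~\cite{DR04} introduced the distance among $k$
curves. They showed that their bound in terms of pairwise distances is
tight, which limits their method but not other algorithms. Har-Peled
and Raichel~\cite{HR14} solve the weak version exactly in $O(n^k)$
time, for a wide class of cost functions. Buchin et al.~\cite{BBKMS16}
ruled out $O(n^{k-\eps})$ time for computing the discrete strong
distance of $k$ planar curves, assuming the Strong Exponential Time
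Hypothesis (SETH). A later work~\cite{BDG19} proved that the smallest
enclosing ball of a set of curves under the strong distance is NP-hard
to compute, and noted that any input curve is a $2$-approximate
center. On the line this problem is equivalent to the strong distance
among the curves. The inapproximability factors listed
in~\cite{BDG19} concern centers with a prescribed number of vertices;
see also~\cite{BDS20}. We are not aware of an earlier tight ratio for
the distance among $k$ curves, or of any earlier NP- or
PSPACE-hardness result for its weak version.

We borrow three ideas. Small zigzags that can be skipped appear
in~\cite{BOS19,BDG19}. Enumerating pairs of items through a shift
against a cyclically repeated list appears in~\cite{BOS19}. Our
algorithm on the line extends the strategy that~\cite{BOS19} uses for
two curves, which is to simplify and then advance greedily.

\subsection{Planning and hardness assumptions}
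Propositional planning is PSPACE-complete~\cite{Byl94}, and moving
many objects is PSPACE-hard~\cite{HSS84}. The latter result relies on
collisions. In our setting there are no obstacles or collisions, and
the constraint on the positions of the robots is convex.

SETH, which concerns clauses of bounded width, has recently been
reported to be false; see~\cite{MIT26}. We do not use it.
Theorem~\ref{thm:fixed} rests on satisfiability of arbitrary formulas,
in the spirit of~\cite{AHVW16,AB18}. Its assumption follows from the
hypothesis of Cygan et al.~\cite{Cyg16} on CNF formulas of unbounded
width, which~\cite{MIT26} lists as open.

\section{Problem statement}\label{sec:problem}
Let $\sigma_1,\ldots,\sigma_k:[0,1]\to\dR^d$ be polygonal curves with
at most $n$ edges each, where $d$ is fixed. Let $H$ be a connected
graph on $\{1,\ldots,k\}$, called the \emph{leash graph}. It defines
the cost map
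\[\M_H(x)=\max_{ij\in E(H)}\|\sigma_i(x_i)-\sigma_j(x_j)\|_2,
  \qquad x\in[0,1]^k.\]
We write $x\preceq y$ if $x_i\leq y_i$ for all $i$, and
$\one=(1,\ldots,1)$.

\begin{definition}
  A \emph{traversal} is a continuous path in $[0,1]^k$ from $S=0$ to
  $T=\one$. Its \emph{cost} is the maximum of $\M_H$ along it. The
  \emph{weak distance} $F_H$ is the infimum cost of a traversal. The
  \emph{strong distance} $\vec F_H$ is the infimum over traversals
  that are monotone with respect to $\preceq$. We omit $H$ when it is
  the complete graph.
\end{definition}

A \emph{cell} is a closed box in $[0,1]^k$ given by one edge of each
curve. The map $\M_H$ is convex on every cell. We may therefore
straighten a traversal by repeatedly going directly to its last point
in the current cell. By compactness, both infima are attained by
polygonal traversals in which each segment lies in a cell and each
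breakpoint places some curve at a vertex. In the monotone case $kn$
segments suffice. From now on all traversals are piecewise linear.

A \emph{block} of $H$ is a maximal connected subgraph without a cut
vertex. We denote by $b(H)$ the largest number of vertices in a block.

\subsection{Examples}
The complete graph, with $b(H)=k$, gives the problem of~\cite{DR04},
which is Problem~1 of~\cite{SH16}. A star, with $b(H)=2$, describes
one person walking $k-1$ dogs. A cycle, with $b(H)=k$, describes
robots that maintain a communication ring. In the related
\emph{mean-curve} problem~\cite{HR14} one seeks a polygonal curve
whose largest distance, weak or strong, to an input curve is as small
as possible.

\section{Algorithmic framework}\label{sec:alg}
We begin with the upper bounds that our main results match. Part~(i)
below is due to Dumitrescu and Rote~\cite{DR04} in the strong case.

\begin{theorem}\label{thm:upper}
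  The following hold for both the weak and the strong distance.
  (i)~For the complete graph, a $2$-approximation can be computed in
  $O(kn^2\log n)$ time. (ii)~For fixed $H$ and $\rho>1$, a
  $\rho$-approximation can be computed in $O(n^{b(H)}+n^2\log n)$
  time.
\end{theorem}

\begin{lemma}\label{lem:glue}
  $F_H$ is the maximum of $F_B$ over the blocks $B$ of $H$. The same
  is true of $\vec F_H$.
\end{lemma}
\begin{proof}
  It suffices to merge traversals of two sets of curves that share
  exactly one curve. Let $\alpha,\beta:[0,1]\to[0,1]$ be its positions
  in the two traversals. They are piecewise linear and fix $0$ and
  $1$. The mountain-climbing theorem~\cite{GPY89} states that for such
  maps there are piecewise-linear $\varphi,\psi:[0,1]\to[0,1]$, fixing
  $0$ and $1$, with $\alpha\circ\varphi=\beta\circ\psi$. If
  $\alpha,\beta$ are nondecreasing, then $\varphi,\psi$ can be taken
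  nondecreasing: increase the common value, and let each wait while
  the other crosses a plateau. After reparametrization by $\varphi$
  and $\psi$ the traversals agree on the shared curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
  We write $F$ for either distance. For (i), let $\delta$ be the
  largest distance between $\sigma_1$ and another curve.
  Lemma~\ref{lem:glue}, applied to a star, gives
  $\delta\leq F\leq2\delta$.

  For (ii), we may assume that $H$ is a single block. Let $\delta_0$
  be the largest two-curve distance over the edges of $H$.
  Lemma~\ref{lem:glue}, applied to a spanning tree, gives
  $\delta_0\leq F_H\leq(k-1)\delta_0$. Assume $\delta_0>0$ and fix a
  small $\eps\in(0,1)$. We try $O(1)$ guesses
  $\delta=\delta_0(1+\eps)^i$ that cover this range.

  \emph{Step I.} Mark, implicitly, all vertices and the points at
  spacing $\eps\delta$ along every edge. A \emph{sample} is a point
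  $x$ with $\M_H(x)\leq(1+2\eps)\delta$ whose coordinates are all
  marks, at least one of them a vertex. All $k$ points of a sample lie
  within distance $3k\delta$ of that vertex. Hence each cell contains
  $O(1)$ samples.

  \emph{Step II.} Connect sample $x$ to sample $y$ if they lie in a
  common cell and, in the strong case, $x\preceq y$. The graph has
  size $O(n^k)$.

  \emph{Step III.} Search the graph for a path from $S$ to $T$.

  By convexity, such a path has cost at most $(1+2\eps)\delta$. If
  $F_H\leq\delta$, round each coordinate of each breakpoint of an
  optimal traversal down to a mark. This preserves $\preceq$ and
  membership in cells, and moves each point by at most $\eps\delta$,
  so a path exists. The smallest successful guess gives the ratio
  $(1+\eps)(1+2\eps)$.
\end{proof}

\subsection{The weak distance on the line}
\begin{theorem}\label{thm:line}
  For curves in $\dR$ with rational vertices, $F_H$ can be computed in
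  polynomial time, even when $k$ and $H$ are part of the input.
\end{theorem}
\begin{proof}
  We first simplify each curve. Remove interior vertices at which it
  does not turn. If consecutive edges $ab,bc,ce$ satisfy
  $|bc|\leq\min\{|ab|,|ce|\}$, then $b$ and $c$ lie between $a$ and
  $e$, and we replace the three edges by $ae$. The old curve is the
  new one composed with a piecewise-linear map of $[0,1]$ that fixes
  both endpoints. By the mountain-climbing theorem, $F_H$ is
  unchanged. When no replacement is possible, the edge lengths first
  increase and then decrease. Fix a longest edge of each curve, its
  \emph{top edge}. The ranges of the edges are nested and grow towards
  the top edge from both ends.

  Start in the cell of the first edges. For each curve $i$ that is not
  yet on its top edge, minimize $\M_H$ over the facet of the current
  cell on which curve $i$ is at the end of its edge. This is a linear
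  program. Cross the cheapest of these facets, and repeat until all
  curves are on their top edges. Do the same backwards from $T$. Let
  $\delta$ be the maximum of $\M_H(S)$, $\M_H(T)$ and the values of
  the crossed facets. By convexity, $F_H\leq\delta$.

  Conversely, take any traversal and any cell $C$ from which the
  forward process crossed a facet. Consider the first moment at which
  some curve $i$, whose edge in $C$ is not its top edge, reaches the
  end of that edge. By nestedness, every curve then has a value in the
  range of its edge in $C$. So the $i$th facet has a point with the
  same $k$ values, and the crossed facet costs no more than the
  traversal. The backward process is symmetric. Thus $\delta\leq F_H$.
\end{proof}

\section{Theoretical foundations}\label{sec:found}
In this section $H$ is $2$-connected and $k\geq3$. Thus $H-i$ is
connected for every vertex $i$, and every vertex has at least two
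neighbors.

A \emph{state} is a vector $r\in\dZ^k$, taken modulo multiples of
$\one$. Its entries are the \emph{registers}. Fix an integer
$R\geq1$, the \emph{range}. A state is \emph{bounded} if
$|r_i-r_j|\leq R$ for all $ij\in E(H)$.

An \emph{instruction} is either \emph{idle} or \emph{active}. An
active instruction has an \emph{owner} $i$ and, for each neighbor $j$
of $i$, two sets $A_j^-,A_j^+\subseteq\{-R,\ldots,R\}$, its left and
right \emph{tests}. A state $r$ \emph{passes} on side $s=\pm1$ if
$r_i-r_j\in A_j^s$ for every neighbor $j$. Informally, the instruction
tests the owner's register, changes it arbitrarily, and tests it
again.

\begin{definition}\label{def:program}
  A \emph{program} is a sequence of $\ell$ instructions. Its graph has
  layers $0,\ldots,\ell$, each with one node for every state.
  Instruction $t$ has layer $t-1$ on its left and layer $t$ on its
  right. If it is idle, it joins equal states of these layers. If it
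  is active, it joins every two nodes of these layers, possibly of the
  same layer, that pass on their respective sides and agree outside
  the owner's register. A \emph{walk} is a path that starts at state
  $0$ in layer $0$. It is \emph{accepting} if it ends at state $0$ in
  layer $\ell$. A \emph{run} is a walk that advances one layer in each
  step.
\end{definition}

All states on a walk are bounded. The following theorem is the basis
of our lower bounds.

\begin{theorem}\label{thm:sim}
  Given a program with $\ell$ instructions and range $R$, one can
  construct, in time $k^{O(1)}R\ell$, a set of $k$ curves on the line
  and a set of $k$ curves in the plane such that:
  \begin{enumerate}
  \item[(i)] on the line, $\vec F_H\leq1$ if there is an accepting
    run, and $\vec F_H\geq2$ otherwise;
  \item[(ii)] in the plane, $F_H\leq1$ if there is an accepting walk,
    and $F_H\geq2$ otherwise.
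  \end{enumerate}
  All vertices have integer coordinates between $-4$ and $4$.
\end{theorem}

\subsection{Words and curves}
A \emph{word} $w$ is a sequence of letters from $\{0,1,2,3\}$. Its
$p$th letter occupies the interval $[p-1,p]$. A position $x$
\emph{meets} the one or two letters whose intervals contain it, and
$w(x)$ denotes such a letter.

Let $g$ be the function of period $1$ with $g(0)=0$, $g=1$ on
$[\frac18,\frac38]$ and $g=-1$ on $[\frac58,\frac78]$, which is linear
in between. Let $f(x)=g(x-\frac14)$. The point $(f,g)$ goes around the
boundary of $[-1,1]^2$. Both functions change sign under a shift by
$\frac12$, and $f$ is even. The \emph{line curve} and the \emph{plane
  curve} of $w$ are
\[x\mapsto(w(x)+1)\,g(x)\qquad\text{and}\qquad
  x\mapsto\bigl(f(x),\,w(x)\,g(x)\bigr).\]
They are continuous because $g$ vanishes at the integers. A letter is
a zigzag on the line and a rectangle in the plane. We parametrize
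these curves by $[0,|w|]$. \emph{Traversals of line curves are always
  monotone}, while traversals of plane curves are unrestricted.

\begin{lemma}\label{lem:two}
  Let $x,y$ be positions on the curves of two words, and suppose that
  the two points stay at distance less than $2$ during a time
  interval. Let $\Delta x,\Delta y$ be the displacements over this
  interval.
  \begin{enumerate}
  \item[(a)] On the line, if $y$ meets no $0$, then
    $\Delta y<\Delta x+2$.
  \item[(b)] In the plane, if $x$ and $y$ never simultaneously meet
    letters of sum at most $1$, then $|\Delta x-\Delta y|<1$.
  \item[(c)] In both cases, if neither meets a $0$, then
    $|\Delta x-\Delta y|<2$.
  \item[(d)] In both cases, if $x$ crosses a whole letter $3$, then
    $y$ meets a letter $2$ or $3$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) The position $y$ passes $\mu>2\Delta y-1$ points of
  $\frac14+\frac12\dZ$. At these points its curve is alternately at
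  least $2$ and at most $-2$. The other curve is then alternately
  positive and negative. As $x$ is monotone, it visits $\mu$ different
  components of $\dR\setminus\frac12\dZ$. So
  $\Delta x\geq(\mu-2)/2>\Delta y-\frac32$.

  (b) Let $w,w'$ be the words. If $x-y\in\frac12+\dZ$, the two points
  differ by the vector $\bigl(2f(x),(w(x)+w'(y))g(x)\bigr)$. It has
  length at least $2$, since $|f(x)|=1$ or $|g(x)|=1$. So $x-y$ avoids
  $\frac12+\dZ$.

  Part (c) follows from (a) and (b). For (d), consider a moment at
  which $x$ is in that letter and $g(x)=1$, and compare the last
  coordinates of the two points.
\end{proof}

\subsection{Encoding a program}
Set
\[K=8k,\qquad U=kKR,\qquad L=20(k+1)U,\qquad \nu_j=20jU.\]
An instruction is encoded by $k$ words, called \emph{cards}, one for
each curve. We describe a card by coordinates measured from its
center.

The \emph{blank card} of curve $j$ occupies $[-L,L]$. It has the
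letter $1$ on $[-2U,2U]$ and on the two \emph{notches}
$[s\nu_j-3,s\nu_j+3]$, $s=\pm1$. All its other letters are $2$. Every
curve gets its blank card, except the owner $i$ of an active
instruction. The owner's card occupies $[-L-U,L+U]$ and has the
following letters.
\begin{itemize}
\item On $[-2U,2U]$ it has the letter $0$.
\item For each neighbor $j$ and side $s$ it has a \emph{window}
  $[s\nu_j-8U,s\nu_j+8U]$. For each $a\in A_j^s$ the window contains a
  \emph{slot} of six letters $2$, centered at $s\nu_j+sU+Ka$. The rest
  of the window has the letter $3$.
\item All remaining letters are $2$.
\end{itemize}
Every card has a length divisible by $K$, and begins and ends with
$12U$ letters $2$. Note that the card of curve $j$ depends on the
instruction only if $j$ owns it.

Now let $w_1,\ldots,w_k$ be words. A motion along their curves is
\emph{good} if the $k$ points are always collinear and pairwise within
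distance $1$. A motion in direction $\pm\one$ between integer points
is good whenever the letters that are crossed together differ by at
most $1$.

Let $x(t)$ be a traversal of cost less than $2$. An edge $ij$ of $H$
is \emph{locked at $D$} at time $t$ if there is a time $t_0\leq t$
with $|x_i(t_0)-x_j(t_0)-D|\leq5$ such that neither $x_i$ nor $x_j$
meets a $0$ during $[t_0,t]$. Lemma~\ref{lem:two}(c) then gives
\begin{equation}\label{eq:lock}
  |x_i(t)-x_j(t)-D|\leq7.
\end{equation}
A \emph{station} is a point $z\in(K\dZ)^k$. The traversal
\emph{visits} $z$ at time $t$ if $x_1(t)=z_1$ and every edge $ij$ is
locked at $z_i-z_j$. In this case $|x_j(t)-z_j|\leq7(k-1)<K$ for all
$j$.

Two stations $z$ and $z'=z+\lambda\one$, $\lambda>0$, form a
\emph{corridor} if, for every $j$, all letters of $w_j$ in
$[z_j-K,z'_j+K]$ are $1$ or $2$.

\begin{lemma}\label{lem:corridor}
  The straight motion along a corridor is good. Suppose that a
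  traversal of cost less than $2$ visits $z$ or $z'$ at time $t$, that
  $x_1$ stays in $[z_1,z'_1]$ during $[t,t']$, and that
  $x_1(t')\in\{z_1,z'_1\}$. Then it visits $z$ or $z'$ at time $t'$.
\end{lemma}
\begin{proof}
  The first claim is clear. As long as no curve meets a $0$, all edges
  stay locked, so each $x_j$ is within $7(k-1)$ of $[z_j,z'_j]$. Hence
  there is no first moment in $[t,t']$ at which a curve meets a $0$.
\end{proof}

A \emph{gate} consists of the cards of an active instruction, placed
in $w_1,\ldots,w_k$ at multiples of $K$, such that the letters within
distance $12U$ before and after each card are $1$ or $2$. Let $i$ be
the owner, and let $\xi_j$ be the position of curve $j$ measured from
the center of its card. For a side $s$ and a bounded state $r$,
normalized by $r_1=0$, let $z(s,r)$ be the station with
\[\xi_j=sL+Kr_j\quad(j\neq i),\qquad \xi_i=s(L+U)+Kr_i.\]
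Since $H$ is connected, for all $j,l$ we have
\begin{equation}\label{eq:spread}
  K|r_j-r_l|+K\leq U.
\end{equation}

\begin{lemma}\label{lem:complete}
  If the instruction joins the nodes $(s,r)$ and $(s',r')$, with
  bounded states, then the plane curves have a good motion from
  $z(s,r)$ to $z(s',r')$. If moreover $s=-1$ and $s'=1$, the line
  curves have a good monotone motion between these stations.
\end{lemma}
\begin{proof}
  Fix $j_0\neq i$. The \emph{hub} is the point with $\xi_i=0$ and
  $\xi_l=K(r_l-r_{j_0})$ for $l\neq i$. It is the same for $r$ and
  $r'$. We connect $z(-1,r)$ to the hub, for any $r$ that passes on
  the left. The right side is symmetric, with all directions reversed.

  First move in direction $\one$ until $\xi_{j_0}=0$. By
  \eqref{eq:spread}, $0\leq\xi_l-\xi_i\leq2U$ and $\xi_l\leq U$
  throughout. The curves $l\neq i$ cross only the letters $1$ and $2$,
  so it suffices to check the owner's letters $0$ and $3$. When the
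  owner crosses a $0$, every $\xi_l$ lies in $[-2U,U]$, where the
  letter is $1$. When it crosses a $3$ in the window of $j$, every
  $\xi_l$ is within $10U$ of $-\nu_j$. The only letters $1$ there are
  in the notch of $j$. But this notch is crossed together with the
  slot of $a=r_i-r_j\in A_j^-$. So the motion is good.

  Now $\xi_i\in[-2U,0]$, and the owner advances to $0$, one letter $0$
  at a time. On the line the other curves wait at the origin, while
  the owner stays in $[-1,1]$. In the plane, when the owner has
  crossed a fraction $\theta$ of a letter, each other curve is
  $\min\{\theta,1-\theta\}$ ahead of its hub position, inside a letter
  $1$. All points then have first coordinate $f(\theta)$ and second
  coordinate in $[0,1]$.
\end{proof}

The next lemma is the main step. It shows that a leash of any length
less than $2$ allows no further transitions.

\begin{lemma}\label{lem:sound}
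  Suppose that a traversal of cost less than $2$ visits the station
  $z(s,r)$ of a gate at time $t$, where $r$ is bounded. Suppose that
  $x_1$ stays in its card during $[t,t']$, and is at the end of the
  card on side $s'$ at time $t'$. Then the traversal visits a station
  $z(s',r')$ at time $t'$, where $(s',r')$ equals $(s,r)$ or is joined
  to it by the instruction.
\end{lemma}
\begin{proof}
  \emph{Step 1: the curves stay together.} At time $t$ all differences
  $|\xi_j-\xi_l|$ are at most $2U$. Consider any interval
  $[t,t^*]\subseteq[t,t']$ on which they are all at most $9U$. On this
  interval every curve is within $10U$ of its card. So only the owner
  can meet a $0$, and only when $|\xi_i|\leq2U$. All edges of $H-i$
  therefore stay locked. Since $H-i$ is connected,
  \begin{equation}\label{eq:rest}
    |\xi_j-\xi_l-K(r_j-r_l)|\leq7(k-2)\qquad(j,l\neq i),
  \end{equation}
  and in particular $|\xi_j-\xi_l|\leq U$. We claim that every
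  neighbor $j$ of $i$ satisfies
  \begin{equation}\label{eq:owner}
    |\xi_i-\xi_j|\leq7U.
  \end{equation}

  On the line, the owner is in $[-2U,2U]$ during at most one time
  interval. Before it and after it, $\xi_i-\xi_j$ changes by at most
  $2$. During it the owner advances by at most $4U$, and $j$ advances
  by at most $4U+2$, by Lemma~\ref{lem:two}(a). Thus
  $|\xi_i-\xi_j|\leq6U+6\leq7U$.

  In the plane, consider a moment at which $i$ and $j$ meet letters of
  sum at most $1$. Then $i$ meets a $0$ and $j$ meets a $1$. So
  $|\xi_i|\leq2U$ and $|\xi_j|\leq11U$. This excludes the notches,
  hence $|\xi_j|\leq2U$ and $|\xi_i-\xi_j|\leq4U$. At any other
  moment, $\xi_i-\xi_j$ has changed by at most $1$ since the last such
  moment, or since $t$ if there was none, by Lemma~\ref{lem:two}(b).
  This proves \eqref{eq:owner}.

  All differences are therefore at most $8U$ on $[t,t^*]$. By
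  continuity they never reach $9U$, and all these conclusions hold
  throughout $[t,t']$.

  If the owner meets no $0$ during $[t,t']$, then $\xi_i$ keeps its
  sign and all edges stay locked. The traversal then visits $z(s,r)$
  again at time $t'$, and we are done. Otherwise let $t_1$ and $t_2$
  be the first and last moments in $[t,t']$ at which the owner meets a
  $0$. At both moments every neighbor $j$ has $|\xi_j|\leq9U$, whereas
  $s\xi_j(t)$ and $s'\xi_j(t')$ are at least $L-8U$. So $j$ crosses
  its notch on side $s$ between $t$ and $t_1$, and its notch on side
  $s'$ between $t_2$ and $t'$.

  \emph{Step 2: a notch performs a test.} The first crossing contains
  a time interval in which $\xi_j$ moves from one end of
  $[s\nu_j-2,s\nu_j+2]$ to the other without leaving it. There $j$
  meets only the letter $1$. By Lemma~\ref{lem:two}(c) the owner moves
  by more than $2$, so it crosses a whole letter. This letter is in
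  the window of $j$ on side $s$, by \eqref{eq:owner}. It is not a $3$,
  by Lemma~\ref{lem:two}(d). So it is in the slot of some
  $a\in A_j^s$, and while the owner is in this letter we have
  \begin{equation}\label{eq:test}
    |\xi_i-\xi_j-sU-Ka|\leq5.
  \end{equation}
  The edge $ij$ still has its original lock at this time. Comparing
  \eqref{eq:lock} with \eqref{eq:test} gives
  $K|r_i-r_j-a|\leq12<K$. Hence $r_i-r_j=a$, and $r$ passes on side
  $s$.

  \emph{Step 3: the new locks are consistent.} In the same way, the
  second crossing gives \eqref{eq:test} with $s'$ and some
  $a_j\in A_j^{s'}$. No $0$ is met from then until $t'$. So at time
  $t'$ the edge $ij$ is locked at the value that corresponds to
  $\xi_i-\xi_j=s'U+Ka_j$. For two neighbors $j,l$ of $i$,
  \eqref{eq:lock} and \eqref{eq:rest} give
  \[K\,|(a_j+r_j)-(a_l+r_l)|\leq14+7(k-2)<K.\]
  Thus $a_j+r_j$ does not depend on $j$. Let $r'$ be obtained from $r$
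  by putting this value in register $i$. Then $r'$ passes on side
  $s'$, and the traversal visits $z(s',r')$ at time $t'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
  Add an idle instruction at each end of the program, and let $w_j$ be
  the concatenation of the cards of curve $j$. A node with a bounded
  state $r$, where $r_1=0$, corresponds to the station whose $j$th
  coordinate is $Kr_j$ beyond the card boundary of its layer in $w_j$.
  Active instructions give gates, and the edges of idle instructions
  give corridors.

  A shortest accepting walk meets the first and last layers only in
  state $0$, so its stations lie inside the words.
  Lemmas~\ref{lem:corridor} and~\ref{lem:complete} turn it into a good
  traversal in the plane. They turn an accepting run into a good
  monotone traversal on the line.

  Conversely, take a traversal of cost less than $2$. Split time into
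  finitely many intervals, in each of which $x_1$ stays in one card
  and starts and finishes at ends of that card. For a monotone
  traversal take one interval per card. Station $0$ is visited at the
  start. By Lemmas~\ref{lem:corridor} and~\ref{lem:sound}, the
  traversal visits a station at the end of every interval, and these
  stations form a walk, or a run in the monotone case. The last
  station differs from $(|w_1|,\ldots,|w_k|)$ by less than $K$ in each
  coordinate, so its state is $0$.
\end{proof}

\section{Hardness results}\label{sec:hard}

\subsection{A growing number of curves}
Here $H$ is the complete graph.

\begin{theorem}\label{thm:hard}
  Let $k$ be part of the input.
  \begin{enumerate}
  \item[(i)] For curves on the line, deciding whether $\vec F\leq1$ is
    NP-complete. It is NP-hard to distinguish $\vec F\leq1$ from
    $\vec F\geq2$.
  \item[(ii)] For curves in $\dR^d$, $d\geq2$, deciding whether
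    $F\leq1$ is PSPACE-complete. It is PSPACE-hard to distinguish
    $F\leq1$ from $F\geq2$.
  \end{enumerate}
\end{theorem}

We reduce from two forms of propositional planning. An instance
consists of a start and a goal in $\{0,1\}^m$ and a list of $\ell$
\emph{rules}. A rule specifies a set of bits and two patterns on it.
It is applicable when the first pattern is present, and replaces it by
the second. \emph{Ordered planning} asks whether some subsequence of
the list leads from the start to the goal. \emph{Reversible planning}
asks whether the goal can be reached by applying the rules and their
inverses in any order, any number of times.

Ordered planning is NP-hard. Given a CNF formula, use one bit per
variable and a clause counter, all initially zero. The first rules set
variables to $1$. The next rules advance the counter when a literal of
the current clause is true. The last rules reset the variables. The
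goal has all variables zero and the counter past the last clause.

Reversible planning is PSPACE-hard. Take a deterministic
space-bounded Turing machine with a binary tape and a unique accepting
configuration, in which it halts. Store its tape, state and head
position in bits, and write its transitions as rules. Each
configuration has at most one successor. So the configurations
connected to the accepting one are exactly those that lead to it, as
in~\cite{LP82}. Both encodings add only logarithmically many bits.

Let $\cord$ and $\crev$ be the infima of the numbers $c>0$ for which
the respective problem is solvable in time $2^{cm}(m+\ell)^{O(1)}$.
Both are at most $1$. Fix $\rho\in(1,2)$. Let $e_k$ be the infimum of
the numbers $e\geq1$ such that $F$ can be $\rho$-approximated in time
$O(n^e)$ for $k$ planar curves with integer coordinates in $[-n,n]$.
Define $\vec e_k$ in the same way for $\vec F$.

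\begin{theorem}\label{thm:limit}
  For $k\geq4$ we have $e_k\geq(k-3)\crev$ and
  $\vec e_k\geq(k-3)\cord$. Moreover,
  \[\lim_{k\to\infty}\frac{e_k}{k}=\crev,\qquad
    \lim_{k\to\infty}\frac{\vec e_k}{k}=\cord.\]
\end{theorem}

Both theorems use the following lemma.

\begin{lemma}\label{lem:plan}
  Let $k\geq4$ and $N=2^{\lceil m/(k-3)\rceil}$. A planning instance
  can be converted, in time $N(k+m+\ell)^{O(1)}$, into a program with
  $O(k\ell)$ instructions and range $2N$. The program has an accepting
  run if and only if the ordered instance is solvable, and an
  accepting walk if and only if the reversible instance is solvable.
\end{lemma}
\begin{proof}
  Split the bits into numbers $y_4,\ldots,y_k\in\{0,\ldots,N-1\}$. A
  rule is then applicable exactly when $y_j\in Y_j$ for all $j$, for
  suitable sets $Y_j$, and it adds a fixed vector $\Delta$ to $y$. We
  normalize $r_1=0$, so that a test against register $1$ restricts the
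  owner's value. The vector $y$ is represented by $r_2=r_3=0$ and
  $r_j=2y_j$ for $j\geq4$. Register $2$ is a flag and register $3$ is
  scratch space. Tests that are not mentioned allow the whole range.

  A rule is encoded by the following instructions.
  \begin{enumerate}
  \item Owner $2$. Left: $r_2=0$. Right: $r_2\in\{0,1\}$, and for
    every $j\geq4$ the difference $r_2-r_j$ is even or lies in
    $1-2Y_j$.
  \item For $j=4,\ldots,k$ in turn, three instructions:
    \begin{enumerate}
    \item Owner $3$. Left: $r_3=0$. Right: $r_3-r_2$ is even and
      $r_3-r_j\in\{0,1\}$.
    \item Owner $j$. Left: $r_j$ is even and $r_j-r_3\in\{0,-1\}$.
      Right: $r_j$ is even and $r_j-r_3\in\{0,2\Delta_j-1\}$.
    \item Owner $3$. Left: $r_3-r_2$ is even and
      $r_3-r_j\in\{0,1-2\Delta_j\}$. Right: $r_3=0$.
    \end{enumerate}
  \item Owner $2$. Left: the right tests of instruction~1, with
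    $Y_j+\Delta_j$ in place of $Y_j$. Right: $r_2=0$.
  \end{enumerate}
  Instruction~1 can always leave the flag at $0$, and can raise it to
  $1$ exactly when the rule is applicable. Instruction~3, read
  backwards, does the same for the inverse rule. In 2(a)--(c) the
  tests on either side determine the owner's register from the others,
  by parity. These instructions set $r_3$ to $r_j+r_2$, add
  $2\Delta_jr_2$ to $r_j$, and reset $r_3$.

  So every $y$ on the left is linked by a path to $y$ on the right,
  and by a second path to $y+\Delta$ on the right if the rule is
  applicable. The only other edges at nodes of these paths join two
  neighbors of a common endpoint within one layer. They affect neither
  connectivity nor runs.

  The program loads the start vector, lists the encodings of all rules
  in order, and unloads the goal vector to $0$. Loading and unloading
  change one register at a time, with singleton tests against all
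  other registers. Such tests determine the whole state. Accepting
  runs then correspond to subsequences of the rules that reach the
  goal. A walk can carry any $y$ unchanged along the list in both
  directions, so it can apply the rules and their inverses in any
  order, and it can do nothing else.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
  For hardness, apply Lemma~\ref{lem:plan} with $k=m+3$, so that
  $N=2$, and then Theorem~\ref{thm:sim}. For membership in NP, guess
  the at most $kn$ cells of a monotone traversal and find its
  breakpoints by linear programming. For membership in PSPACE, check
  the costs of $S$ and $T$, and guess a sequence of cells from $S$ to
  $T$, one at a time. Consecutive cells must share a point of cost at
  most $1$. This is an existential sentence over the reals, and such
  sentences are decidable in PSPACE~\cite{Can88}. Savitch's theorem
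  removes the nondeterminism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
  By Lemma~\ref{lem:plan} and Theorem~\ref{thm:sim}, an $O(n^e)$-time
  approximation solves the respective planning problem in time
  $2^{em/(k-3)}(m+\ell)^{O(1)}$. This gives the lower bounds.

  For the upper bounds, fix $k$. We express Step~III of
  Section~\ref{sec:alg} as planning. Name a sample by the $k$ edge
  indices of a cell containing it, together with a \emph{header} of
  $O(1)$ bits. The header identifies a curve that is at a vertex, and
  the relevant end of its edge. It also gives, for each curve, the
  rank of its mark among the marks of its edge within distance
  $3k\delta$ of that vertex. A move between samples has one of $O(1)$
  types, given by the two headers and the changes of the indices, each
  at most $2$ in absolute value. For each type, legality of the move
  is a conjunction of $O(1)$ conditions. Each condition involves at
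  most three indices: those of two curves and the curve at the vertex,
  or of one curve and the curves at the two vertices.

  Add a constant-size counter that records the type of the current
  move and its progress. It checks the conditions one by one, and then
  updates the indices one by one and the header. Each step needs
  $O(n^3)$ rules, one for each admissible value of the indices
  involved. A configuration in the middle of a move has at most one
  predecessor and one successor, and a complete chain of such
  configurations exists exactly for the legal moves. So directed and
  undirected reachability among samples are both preserved. In the
  strong case $O(n)$ moves suffice, and we repeat the list of rules
  $O(n)$ times.

  We obtain $O(1)$ planning instances, with $m=k\log_2n+O(1)$ bits and
  $O(n^4)$ rules, in time $n^{4+o(1)}$. Hence, for every $c>\crev$,
  we have $e_k\leq ck+C$, where $C$ depends on $c$ but not on $k$. The
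  same holds for $\vec e_k$ and $\cord$.
\end{proof}

\subsection{A fixed number of curves}
The preceding reduction spends three curves on bookkeeping and uses
all leashes. We now remove both losses.

\begin{theorem}\label{thm:fixed}
  Fix a connected graph $H$ with $b=b(H)\geq3$, and $\eps\in(0,1)$.
  Suppose that cost at most $1$ can be distinguished from cost at
  least $2$ in time $O(n^{b-\eps})$, either for $\vec F_H$ on the line
  or for $F_H$ in the plane. Then satisfiability of formulas over
  $\wedge,\vee,\neg$ with $m$ variables and length $\lambda$ can be
  decided in time $2^{(1-\eps/b)m}\lambda^{O(1)}$.
\end{theorem}

The case $b(H)=2$ is the two-curve problem, by Lemma~\ref{lem:glue},
and is covered by~\cite{BOS19} under the Orthogonal Vectors
hypothesis.

We reduce from the following \emph{network problem}. We are given an
undirected multigraph $\Gamma$ on $\{1,\ldots,D\}$ with terminals
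$a\neq a'$. Each edge $e$ has an index $j(e)\in\{1,\ldots,k\}$ and a
set $Y_e\subseteq\dZ_N$. A vector $\alpha\in\dZ_N^k$ \emph{opens} $e$
if $\alpha_{j(e)}\in Y_e$. The question is whether some $\alpha$ opens
a path from $a$ to $a'$. A series of bundles of $k$ parallel edges
expresses $k$-Orthogonal Vectors, so the lower bound also follows from
hardness of that problem.

\begin{lemma}\label{lem:network}
  Let $H$ be $2$-connected with $k\geq3$ vertices. From a network
  instance one can construct $k$ words in time $N(k|\Gamma|)^{O(1)}$.
  If the answer is positive, their line curves and their plane curves
  have good traversals. Otherwise $\vec F_H\geq2$ on the line and
  $F_H\geq2$ in the plane.
\end{lemma}
\begin{proof}
  The words consist of rounds, each of which examines one vector
  $\alpha$. The traversal first shifts the words against each other by
  whole rounds, which selects $k-1$ coordinates of $\alpha$ relative
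  to the first. The passage of time then enumerates the first.

  \emph{Passing a label.} Let $v_0=1,v_1,\ldots,v_h=1$ be the tour of
  a spanning tree of $H$, repeated $D$ times, so that $h=2(k-1)D$. Let
  $Q=\{0,\ldots,D\}$ be the set of \emph{labels}. Put $\mu_\tau=1$ for
  even $\tau$ and $\mu_\tau=D+1$ for odd $\tau$. After step $\tau$,
  label $q$ is represented by the state with $r_{v_\tau}=\mu_\tau q$
  and all other registers zero.

  Consider step $\tau$, and write $v,v',\mu,\mu'$ for
  $v_{\tau-1},v_\tau,\mu_{\tau-1},\mu_\tau$. Let $E$ be the set of
  pairs in $Q^2$ whose entries are both zero or both nonzero. A
  relation $G\subseteq E$ is implemented by two instructions of range
  $R=D(D+1)$. Below, $l$ denotes any neighbor of the owner outside
  $\{v,v'\}$. There is always at least one.
  \begin{itemize}
  \item \emph{Receive}, with owner $v'$:
    \[A_v^-=-\mu Q,\quad A_l^-=\{0\},\quad
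      A_v^+=\{\mu'q'-\mu q:(q,q')\in G\},\quad A_l^+=\mu'Q.\]
  \item \emph{Clear}, with owner $v$:
    \[A_{v'}^-=\{\mu q-\mu'q':(q,q')\in E\},\quad A_l^-=\mu Q,\quad
      A_{v'}^+=-\mu'Q,\quad A_l^+=\{0\}.\]
  \end{itemize}
  Between the two instructions we use the states with $r_v=\mu q$,
  $r_{v'}=\mu'q'$ and all other registers zero, where $(q,q')\in E$.
  We assign such a state the label $q'$. The map
  $(q,q')\mapsto\mu'q'-\mu q$ is injective on $Q^2$. It follows that
  both instructions join states of the described forms only to states
  of these forms. Receive connects label $q$ on its left with exactly
  the states $(q,q')\in G$ on its right. Clear preserves the label.
  Each of the two instructions joins the zero state only to the zero
  state, and does join its two copies if $(0,0)\in G$.

  \emph{Rounds.} A round consists of one \emph{control} instruction
  followed by the $h$ steps. We define rounds for all integers $p$
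  with $|p|\leq14kN$. If $|p|>2kN$, all $1+2h$ instructions of round
  $p$ are idle. Otherwise, the relation of step $\tau<h$ contains all
  pairs $(q,q)$, and both orientations of every edge $e$ with
  $j(e)=v_\tau$ and $p\bmod N\in Y_e$. The relation of step $h$ is
  $\{(0,0),(a,a),(a',a')\}$. The control is idle except in two rounds,
  where its owner is $1$. In round $0$ all its left tests are $\{0\}$
  and all its right tests are $\{a\}$. In round $N$ they are $\{a'\}$
  and $\{0\}$, respectively.

  Call $u\in\dZ^k$ a \emph{shift} if $u_1=0$ and $|u_i-u_j|\leq N$ for
  all $ij\in E(H)$. Then $|u_j|<kN$ for all $j$. Each place in a round
  has a fixed owner, whether or not its instruction is active. Define
  a program $\Pi_u$ with rounds $|p|\leq3kN$ as follows. At a place
  owned by $i$, its round $p$ has the instruction of the original
  round $p+u_i$. For $0\leq p<N$ all steps of round $p$ of $\Pi_u$ are
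  active, and they use the edges opened by
  $\alpha(p)=(p\one+u)\bmod N$.

  Suppose that some $\alpha$ opens a path. Choose $0\leq p<N$ and
  $u\in\{0,\ldots,N-1\}^k$, with $u_1=0$, such that
  $\alpha=\alpha(p)$. Then $\Pi_u$ has an accepting run. It keeps
  state $0$ until round $0$, and label $a$ until round $p$. In round
  $p$ it follows the path, one edge per tour. It keeps label $a'$
  until round $N$, and state $0$ from there on.

  Suppose that no $\alpha$ opens a path, and let $u$ be any shift.
  Then:
  \begin{quote}
    $(*)$ Every walk of $\Pi_u$ has state $0$ whenever it is to the
    left of the control of round $0$, and never crosses the control of
    round $N$.
  \end{quote}
  To see this, we keep the following invariant between the two
  controls. The state has one of the described forms, and its label is
  connected to $a$ by edges opened by $\alpha(p)$. Here $p$ is the
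  current round, or the next round once the last Receive is passed.
  Steps $\tau<h$ preserve the invariant in both directions. So does
  step $h$, since among $0,a,a'$ only $a$ satisfies it, for every $p$.
  Thus label $a'$ never occurs. The control of round $0$ leads back
  only to state $0$, and all earlier instructions preserve state $0$.
  This proves $(*)$.

  \emph{The words.} Encode all the original rounds by cards of range
  $R$. An idle round has the same length $P$ in every word, and $K$
  divides $P$. Let $\Lambda$ be the program with $k-1$ active
  instructions, owned by $2,\ldots,k$, all of whose tests are
  $(P/K)\{-N,\ldots,N\}$. Encode it by cards of the larger range
  $R'=NP/K$, for which the parameter $U$ becomes $U'=kNP$. The words
  consist of a \emph{prefix}, all the rounds in order, and a
  \emph{suffix}. The prefix encodes an idle instruction followed by
  $\Lambda$, and the suffix encodes $\Lambda$ followed by an idle
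  instruction, all with range $R'$. The $12kN$ idle rounds at each end
  have total length $12U'$. So the active instructions of the prefix
  and suffix form gates. The words have length $N(kD)^{O(1)}$.

  Every state on a walk of the prefix has the form $(P/K)u$ for a
  shift $u$. For a shift $u\in\{0,\ldots,N-1\}^k$, the prefix has a
  run from $0$ to this state, and the suffix leads from it back to
  $0$, one layer at a time. At the end of the prefix this state places
  curve $j$ at offset $Pu_j$. Since $|u_j|<kN$, a corridor leads from
  there to the station at which each curve $j$ begins round
  $-3kN+u_j$. Recall that a curve's card depends only on instructions
  that it owns. So the cards that follow are exactly the cards of
  $\Pi_u$. From the station at which each curve $j$ ends round
  $3kN+u_j$, a second corridor leads to state $(P/K)u$ at the start of
  the suffix.

  For a positive instance, Lemmas~\ref{lem:corridor}
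  and~\ref{lem:complete} now give good traversals. For a negative
  instance, suppose that a traversal has cost less than $2$. Cut $w_1$
  at all card boundaries in the prefix, the suffix and the rounds
  $|p|\leq3kN$, and split time as in the proof of
  Theorem~\ref{thm:sim}. By induction, at the end of each interval the
  traversal visits the station of a node on a walk of the prefix or of
  some $\Pi_u$. This follows from Lemmas~\ref{lem:corridor}
  and~\ref{lem:sound}, because by $(*)$ the traversal can return from
  $\Pi_u$ only through the corridor by which it entered. By $(*)$
  again, $x_1$ never crosses the control of round $N$. This is a
  contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
  Let $B$ be a block with $b$ vertices. Given curves for $B$, give
  every other vertex of $H$ a copy of the curve of its nearest vertex
  in $B$. This does not change either distance. So we may assume that
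  $H=B$ and $k=b$.

  Push the negations of the formula to its variables. Replace
  $\wedge$ by series composition and $\vee$ by parallel composition.
  The result is a network of size $O(\lambda)$ whose edges are
  literals. Split the variables into $k$ groups, and index the
  assignments of each group by $\dZ_N$, where
  $N=2^{\lceil m/k\rceil}$. Let $j(e)$ be the group of the literal
  $e$, and let $Y_e$ be the set of assignments that satisfy it. The
  network instance is positive exactly when the formula is
  satisfiable. Lemma~\ref{lem:network} gives curves with
  $n=2^{m/k}\lambda^{O(1)}$ edges, and the theorem follows.
\end{proof}

\subsection{Other cost maps}
\begin{corollary}
  The hardness of ratios below $2$, as given by
  Theorems~\ref{thm:hard}--\ref{thm:fixed} for the complete graph,
  also holds for the mean-curve problem and for minimizing the largest
  perimeter of the convex hull of the $k$ points. For the mean curve
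  the ratio $2$ is attained by any input curve.
\end{corollary}
\begin{proof}
  Positive instances have good traversals. The midpoint of the two
  extreme points then traces a curve at distance at most $\frac12$
  from every input curve, and the perimeter is at most $2$. In
  negative instances every traversal reaches diameter at least $2$,
  and hence perimeter at least $4$. A curve within distance $\delta$
  of all input curves gives a traversal of cost at most $2\delta$, by
  Lemma~\ref{lem:glue}. So $\delta\geq1$ in negative instances. The
  same bound proves the last claim.
\end{proof}

\end{document}
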